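# A short proof of the Huang–Wu theorem on mod $p$ $A_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wu proved a divisibility condition on the degrees of the generators of an $A_p$-space with exterior mod $p$ cohomology. We give a short proof of a stronger statement: two sums of the half-degrees, in a specified range, differ by exactly $p-1$. The proof uses neither modified projective spaces nor Steenrod operations, and its only estimate is a geometric series.

## 1. Introduction

Throughout, $p$ is an odd prime and spaces have the homotopy type of CW complexes. Homology and cohomology have coefficients in $\mathbb F_p$ unless others are shown. We write $\mathbb Z_p$ for the $p$-adic integers and $v_p$ for the $p$-adic valuation.

**Theorem A** (Huang–Wu [10, Theorem 1.1]). *Let $X$ be a connected $p$-local $A_p$-space with*
$$H^*(X)\cong\Lambda(x_1,\dots,x_r),\qquad |x_i|=2m_i-1,\qquad m_1\le m_i\ \text{ for all } i. \tag{1}$$
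*Then $\gcd\{m_i : m_i\le pm_1\}$ divides $p-1$.*

### Previous work

For $r=1$ this is the classical restriction on $p$-local spheres; see Wilkerson [15]. The underlying $K$-theoretic method is that of Adams and Atiyah [1]. For general $r$, the only proof I know is the original one in [10]. It has three parts.

1. It invokes Hemmi's modified projective space [9], whose cohomology has a truncated polynomial algebra as a subquotient. Hemmi's construction removes a primitivity hypothesis from Iwase's computation [11] for Stasheff's projective space $P_pX$.
2. It extends the Adams–Atiyah method to such subquotients. For this, a Steenrod-invariant subalgebra and ideal are transferred to $K$-theory using a theorem of Atiyah [2].
3. It estimates the valuation of a product by Legendre's formula, with a case distinction on the greatest common divisor of $p-1$ and the number in Theorem A.

### What is new

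We prove the following.

**Theorem B.** *Let $X$ be a connected $A_p$-space satisfying (1), and put $n=m_1$. Let $W$ be the set of integers in $[n,pn]$ that are sums of the $m_i$, with repetitions allowed. Then two elements of $W$ differ by exactly $p-1$.*

Theorem A follows at once, because $\gcd\{m_i:m_i\le pn\}$ divides every element of $W$. The numerical condition in Theorem B is strictly stronger. For $p=3$ and $(m_1,m_2)=(4,9)$, the gcd is $1$, but no two elements of $W=\{4,8,9,12\}$ differ by $2$.

Two observations shorten the proof.

* Only degrees up to $2pn$ matter, and in that range $X$ agrees with the loop space $\Omega P_pX$. So the whole cohomology of the ordinary projective space is polynomial in that range. This makes parts 1 and 2 unnecessary.
* Asking for a difference of $p-1$, rather than for divisibility, reduces part 3 to the inequality $\frac12+\frac1p+\frac1{p^2}+\cdots\le 1$.

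The use of the eigenspaces of $\psi^k$ to show that $\psi^p$ is divisible by $p$ is due to Adams and Atiyah [1]. Lemma 2 below is a truncated form of the classical theorems of Samelson–Leray (see [12]) and Borel [4]. Both arguments are given in full. The applications in [10], such as the list of rank 3 types, are not treated here.

## 2. Standard tools

We use the following general facts.

**(S) Stasheff's fibration** [14]. A connected $A_p$-space $X$ fits into a homotopy fibre sequence $X\to E\to B$, where $B=P_{p-1}X$ and $E\simeq\Sigma^{p-1}X^{\wedge p}$ is the $p$-fold join. Both $E$ and $B$ are simply connected.

**(BM) Blakers–Massey** (see [8, §2]). Let $F\to E\to B$ be a homotopy fibre sequence of connected spaces, with $E$ $a$-connected and $F$ $b$-connected, where $a,b\ge1$. Let $P$ be the mapping cone of $E\to B$. Then the natural map $F\to\Omega P$ is $(a+b+1)$-connected. In particular it is a cohomology isomorphism in degrees $\le a+b$.

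**(RS) The bar spectral sequence** [13]. If $P$ is simply connected with $H_*(P)$ of finite type, there is a first-quadrant spectral sequence of algebras
$$E_2^{s,t}=\operatorname{Ext}^{s,t}_{H_*(\Omega P)}(\mathbb F_p,\mathbb F_p)\ \Longrightarrow\ H^{s+t}(P).$$

**(K) $K$-theory** (see [2, 3], and [5] for $p$-adic coefficients). Let $Y$ be a connected finite-dimensional CW complex with $H^{\mathrm{odd}}(Y;\mathbb Z_p)=0$. Its Atiyah–Hirzebruch spectral sequence collapses, so the skeletal filtration of $M=\widetilde K^0(Y;\mathbb Z_p)$ has associated graded ring $\widetilde H^*(Y;\mathbb Z_p)$. The Adams operations $\psi^k$ are commuting, filtration-preserving endomorphisms of $M$. The operation $\psi^k$ induces multiplication by $k^w$ on $H^{2w}(Y;\mathbb Z_p)$, and $\psi^p\xi\equiv\xi^p \pmod{pM}$ for all $\xi\in M$.

**(C) $p$-completion** [6, Chapters I, II, VI]. Completion preserves the mod $p$ cohomology of nilpotent spaces. It preserves fibre sequences with connected fibre and simply connected base. If $\widetilde H_j(Z)=0$ for $j\le c$, then the completion of $Z$ is $c$-connected.

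Completion and $p$-adic coefficients are used only to avoid a finiteness assumption on the $p$-local homology of $X$.

## 3. A nonzero $p$-th power forces a difference of $p-1$

**Lemma 1.** *Let $n\ge1$, let $W$ be a set of integers in $[n,pn]$, and let $Y$ be a connected CW complex such that*

* *for $0<j\le 2pn$, we have $H^j(Y)=0$ unless $j=2w$ with $w\in W$;*
* *$y^p\ne0$ for some $y\in H^{2n}(Y)$.*

*Then two elements of $W$ differ by exactly $p-1$.*

*Proof.* Suppose that no two do.

**Step 1: counting.** Choose an integer $k>1$ that is a primitive root modulo $p^2$, and hence modulo every power of $p$. For $w\in W$ put
$$\Delta_w=\prod_{u\in W\setminus\{w\}}(k^w-k^u).$$
For $e\ge0$, the power $p^{e+1}$ divides $k^w-k^u$ exactly when $p^e(p-1)$ divides $w-u$. Therefore $v_p(\Delta_w)=\sum_{e\ge0}c_e$, where
$$c_e=\#\{u\in W\setminus\{w\} : u\equiv w \bmod p^e(p-1)\}.$$

The set $W$ lies in an interval of length $(p-1)n$, so $c_e\le n/p^e$. By our supposition, distinct elements of $W$ that are congruent modulo $p-1$ are at least $2(p-1)$ apart, so $c_0\le n/2$. Only finitely many $c_e$ are nonzero, and hence
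$$v_p(\Delta_w)<\frac n2+\frac np+\frac n{p^2}+\cdots=\frac n2+\frac n{p-1}\le n\le w .$$
Thus the Lagrange interpolation polynomial
$$f(T)=\sum_{w\in W}\frac{p^w}{\Delta_w}\prod_{u\in W\setminus\{w\}}(T-k^u)$$
has all its coefficients in $p\mathbb Z_{(p)}$. It satisfies $f(k^w)=p^w$ for every $w\in W$.

**Step 2: a $p$-th power in $K$-theory.** Replace $Y$ by its $2pn$-skeleton. The hypotheses persist, because restriction is bijective below degree $2pn$ and injective in degree $2pn$, and because $y^p\neq0$ gives $pn\in W$.

If $H^j(Y)=0$, then $H^j(Y;\mathbb Z_p)=0$. Indeed, a $p$-adic cocycle $z$ can be written as $\delta b_0+pz_1$ with $z_1$ a cocycle, and iterating gives $z=\delta(\sum_i p^ib_i)$. In particular the odd cohomology vanishes with both coefficient rings. The Bockstein sequence then shows that $H^*(Y;\mathbb Z_p)$ is torsion-free, with mod $p$ reduction $H^*(Y)$.

By (K), $M=\widetilde K^0(Y;\mathbb Z_p)$ has a finite filtration with torsion-free quotients $H^{2w}(Y;\mathbb Z_p)$, $w\in W$. So $M$ is torsion-free, and $M/pM$ has associated graded ring $\widetilde H^*(Y)$. If $\xi\in M$ represents $y$, it follows that
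$$\xi^p\notin pM. \tag{2}$$

**Step 3: Adams operations.** By (K), $\prod_{w\in W}(\psi^k-k^w)=0$ on $M$. So $M\otimes\mathbb Q$ is the direct sum of the eigenspaces $M_w=\ker(\psi^k-k^w)$, $w\in W$.

A nonzero element of $M_w$ has filtration exactly $2w$, as one sees from its leading term. For $z\in M_w$, the element $\psi^pz-p^wz$ lies in $M_w$ and has filtration greater than $2w$, so it is zero. Hence $\psi^p=f(\psi^k)$ on $M\otimes\mathbb Q$, and therefore on $M$.

Since $f$ has coefficients in $p\mathbb Z_{(p)}$, we obtain
$$\xi^p\equiv\psi^p\xi=f(\psi^k)\xi\equiv0\pmod{pM},$$
contradicting (2). ∎

## 4. Borel's theorem in a range

**Lemma 2.** *Let $P$ be simply connected with $H_*(P)$ of finite type, and put $N=2pm_1$. Suppose that, in degrees $\le N$, the algebra $H^*(\Omega P)$ is isomorphic to the exterior algebra in (1). Then*

* *for $0<j\le N$, we have $H^j(P)=0$ unless $j$ is twice a sum of the $m_i$;*
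* *$y^p\ne0$ for some $y\in H^{2m_1}(P)$.*

*Proof.* We may discard the generators of degree greater than $N$. We first show that the Pontryagin algebra $A=H_*(\Omega P)$ is exterior in degrees $\le N$.

The primitives of $A$ are dual to the indecomposables of $H^*(\Omega P)$. In degrees $\le N$ they therefore have a basis $u_i$ with $|u_i|=2m_i-1$. Each $u_iu_j+u_ju_i$ is primitive of even degree, so it vanishes if its degree is at most $N$. As $p$ is odd, the same holds for $u_i^2$.

We thus get a map $\Lambda(u_i)\to A$, defined in degrees $\le N$, that preserves products and coproducts. A nonzero element of least degree in its kernel would be primitive, hence a linear combination of the $u_i$, which is impossible. So the map is injective, and it is bijective by counting dimensions.

The Ext algebra of $\Lambda(u_i)$ is the polynomial algebra $\mathbb F_p[y_i]$, with $y_i$ in bidegree $(1,2m_i-1)$. In internal degrees $t\le N$, the bar complex of $A$ involves only the part of $A$ in degrees $\le N$. Also $E_2^{0,t}=0$ for $t>0$. So the $E_2$-term of (RS) agrees with $\mathbb F_p[y_i]$ in total degrees $\le N+1$.

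This polynomial algebra lies in even total degrees, and differentials raise total degree by one. Hence $E_\infty=E_2$ in total degrees $\le N$, which gives the first assertion. The class $y_1^p$ has total degree $N$, so it is nonzero in $E_\infty$. Any $y\in H^{2m_1}(P)$ representing $y_1$ therefore has $y^p\neq0$. ∎

## 5. Proof of Theorem B

If $n=1$, then $W$ contains $1$ and $p$. So assume $n\ge2$.

Take the fibre sequence $X\to E\to B$ of (S). The reduced homology of $X$ begins in degree $2n-1$. That of $E\simeq\Sigma^{p-1}X^{\wedge p}$ begins in degree
$$(p-1)+p(2n-1)=2pn-1.$$
All three spaces are nilpotent, since $X$ is a connected $H$-space and $E$ and $B$ are simply connected. Replace the sequence by its $p$-completion. By (C) the cohomology is unchanged, and now $X$ is $(2n-2)$-connected and $E$ is $(2pn-2)$-connected.

Let $P$ be the mapping cone of $E\to B$. It is simply connected. Its mod $p$ homology is of finite type, because this holds for $X$ and $E$, and hence for $B$ by the Serre spectral sequence.

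By (BM), the ring map $H^*(\Omega P)\to H^*(X)$ is an isomorphism in degrees up to
$$(2pn-2)+(2n-2)\ \ge\ 2pn .$$
So Lemma 2 applies to $P$. Its conclusions are the hypotheses of Lemma 1 for $Y=P$ and the set $W$ of the theorem. Hence two elements of $W$ differ by exactly $p-1$. This proves Theorem B, and with it Theorem A. ∎

**Remark.** For a summary of what is known about the cohomology of $P_pX$ in all degrees, and of the modified projective space, see [7, §2]. None of those results is used above.

## References

1. J. F. Adams and M. F. Atiyah, *K-theory and the Hopf invariant*, Quart. J. Math. Oxford (2) 17 (1966), 31–38.
2. M. F. Atiyah, *Power operations in K-theory*, Quart. J. Math. Oxford (2) 17 (1966), 165–193.
3. M. F. Atiyah and F. Hirzebruch, *Vector bundles and homogeneous spaces*, Proc. Sympos. Pure Math. 3 (1961), 7–38.
4. A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953), 115–207.
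5. A. K. Bousfield, *On p-adic λ-rings and the K-theory of H-spaces*, Math. Z. 223 (1996), 483–519.
6. A. K. Bousfield and D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.
7. Y. Hemmi and Y. Kawamoto, *Higher homotopy commutativity and cohomology of finite H-spaces*, Geom. Topol. Monogr. 10 (2007), 167–186.
8. T. G. Goodwillie, *Calculus II: Analytic functors*, K-Theory 5 (1992), 295–332.
9. Y. Hemmi, *On exterior $A_n$-spaces and modified projective spaces*, Hiroshima Math. J. 24 (1994), 583–605.
10. R. Huang and J. Wu, *On mod $p$ $A_p$-spaces*, Algebr. Geom. Topol. 17 (2017); arXiv:1701.05803.
11. N. Iwase, *On the K-ring structure of X-projective n-space*, Mem. Fac. Sci. Kyushu Univ. Ser. A 38 (1984), 285–297.
12. J. W. Milnor and J. C. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965), 211–264.
13. M. Rothenberg and N. E. Steenrod, *The cohomology of classifying spaces of H-spaces*, Bull. Amer. Math. Soc. 71 (1965), 872–875.
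14. J. D. Stasheff, *Homotopy associativity of H-spaces. I*, Trans. Amer. Math. Soc. 108 (1963), 275–292.
15. C. Wilkerson, *Spheres which are loop spaces mod p*, Proc. Amer. Math. Soc. 39 (1973), 616–618.
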